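\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{qcircuit}
\newcommand{\ket}[1]{\ensuremath{\left|#1\right\rangle}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Had}{\mathsf{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ex}{\operatorname{ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A Deep Quantum Neural Net with a Periodic Activation Function and a Nearly Maximal Query Advantage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a deep version of Daskin's quantum neural net with cosine activation and prove a nearly maximal query advantage for it. The net has $n$ inputs, $k$ weights per input and $N=k^n$ hidden nodes per layer. It acts on $n\log_2k+1$ qubits, only one of which has to be pure. We first note that the original net can be evaluated classically in $O(nk)$ operations. Then, we add $O(\epsilon^{-24})$ bias layers whose product is $+I$ or $-I$. One run of the circuit finds the sign without error, whereas every adaptive randomized classical algorithm must read more than $N^{1-\epsilon}$ biases. With polylogarithmically many layers, the bound becomes $N/\mathrm{polylog}\,N$. The best previous adaptive lower bound for this problem, known as cyclic Forrelation, was $\Omega(N^{1/4})$.
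\end{abstract}

The cost of evaluating a neural network grows with the number of its hidden nodes. A quantum register can address exponentially many nodes in superposition, and many quantum neurons and networks have been proposed (e.g. \cite{schuld,cao}). Whether such a model is faster than its classical counterpart is a separate question, since a classical algorithm is not obliged to evaluate every node.

Ref.~\cite{daskin} builds a net with $n$ inputs and $k$ weights per input from $O(n\log_2k)$ qubits and $O(nk)$ gates. Its output is an average of cosine activations over $N=k^n$ hidden nodes, and an exponential speed-up is suggested on this basis. However, the average factorizes and is easy to compute. Giving each node its own bias does not help, because an average of bounded terms can be estimated from a few random nodes. An advantage requires interference between layers.

Such interference is well understood when all qubits are pure. The Forrelation problem \cite{aa} asks for one matrix element of a product of $L$ diagonal layers and Hadamard transforms. It needs $\widetilde\Omega(N^{1-1/L})$ classical queries \cite{bs} (see also \cite{ssw}). The net of Ref.~\cite{daskin} uses a weaker resource: its output is unchanged if every qubit except the output qubit is maximally mixed, so it belongs to the one clean qubit model \cite{kl}. This model cannot solve Forrelation with few queries \cite{girish}. Its natural problem is \emph{cyclic} Forrelation, in which the matrix element is replaced by the normalized trace.

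Ref.~\cite{shepherd} uses a hidden subspace to prove a deterministic $\Omega(N^{1/4})$ bound for a four-layer trace problem. Ref.~\cite{ji} conjectures that $L$ layers require $\widetilde\Omega(N^{1-2/L})$ queries. The closest work to ours is Ref.~\cite{zs}, which refutes this for $L=3$ and proves $\Theta_L(N^{1-2/L})$ for even $L\ge4$ when the queries are \emph{nonadaptive}. Those instances are easy for adaptive algorithms. Against adaptive algorithms, Ref.~\cite{zs} proves $\Omega(N^{1/4})$ for every $L\geq4$ and leaves larger exponents open.

In this paper, we show that the adaptive exponent tends to $1$ as the number of layers grows. We turn the four-layer instance of Refs.~\cite{shepherd,zs}, which hides one sign, into an encoding that hides a whole table, block by block. We then apply the encoding repeatedly, and between the steps we scatter every block over many others, as is done with concatenated codes (e.g. \cite{ael}). Each step divides the number of useful classical queries by a power of the block size, while the tables keep their length $N$. We first describe the net and its biases, then present its complexity, and then prove the bound on classical simulations.

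\section{Deep Quantum Neural Net}
Let $k$ be a power of two, $\nu=n\log_2k$ and $N=2^\nu$. We label the hidden nodes by strings $u\in\F_2^\nu$. A label selects one weight $w_{ju_j}$ for each input $x_j$, and the node receives $\alpha_u=\sum_jw_{ju_j}x_j$. The net of Ref.~\cite{daskin} is the Hadamard test of $\mathcal U(\omega,x)=\mathrm{diag}(e^{i\alpha_u})$ on the uniform superposition. It outputs $0$ with probability $(1+c)/2$, where
\begin{equation}\label{eq:c}
c=\frac1N\sum_u\cos\alpha_u=\mathrm{Re}\prod_{j=1}^n\Big(\frac1k\sum_{l=1}^ke^{iw_{jl}x_j}\Big).
\end{equation}
The right-hand side takes $O(nk)$ classical operations, so this net has no exponential speed-up.

We now add $L$ layers in which node $u$ of layer $\ell$ has a bias $\beta_{\ell,u}\in\{0,\pi\}$. A \emph{table} is a function $f:\F_2^\nu\to\{\pm1\}$, and $D_f$ is the diagonal gate with entries $f(u)$. With $f_\ell(u)=e^{i\beta_{\ell,u}}$ and $\Had=H^{\otimes\nu}$, the new layers form
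\begin{equation}\label{eq:W}
W=D_{f_1}\Had\,D_{f_2}\Had\cdots D_{f_L}\Had .
\end{equation}
We call any product of this form a \emph{circuit of length $L$}. The whole net is drawn in Fig.~\ref{fig:net}.

\begin{figure}[ht]
\centering
\mbox{
\Qcircuit @C=.8em @R=.7em {
\lstick{\ket{0}} & \gate{H} & \ctrl{1} & \ctrl{1} & \gate{H} & \meter\\
\lstick{\rho} & {/}\qw & \gate{W} & \gate{\mathcal U(\omega,x)} & \qw & \qw
}}
\caption{\label{fig:net}The deep net. The state $\rho$ may be the uniform superposition or the maximally mixed state.}
\end{figure}

The outcome $0$ has probability $P_0=\frac12+\frac12\mathrm{Re}\Tr(\rho\,\mathcal UW)$. For $\rho=I/N$, expanding the trace shows that the activation is still a cosine:
\[
P_0=\frac12+\frac{1}{2N^{1+L/2}}\sum_{u^1,\dots,u^L}\cos\theta(u^1,\dots,u^L),
\]
where $\theta=\alpha_{u^1}+\sum_\ell(\beta_{\ell,u^\ell}+\pi\,u^\ell\!\cdot u^{\ell+1})$ and $u^{L+1}=u^1$.

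We will choose the biases so that $W=\sigma I$ for a sign $\sigma$. For both choices of $\rho$, this gives
\begin{equation}\label{eq:out}
P_0=(1+\sigma c)/2 .
\end{equation}
Thus the deep net either reproduces the original net or exchanges its two classes. At $x=0$ we have $c=1$, and a single measurement reveals $\sigma$.

From here on, $\nu$ is even. For odd $\nu$ and even $L$, one can let all tables ignore the last bit and replace $N$ by $N/2$.

\subsection{Partial Hadamard Gates and Shifts}
For a set $J$ of qubits, let $H_J$ apply $H$ to the qubits in $J$ only. The following device is taken from Ref.~\cite{aa}.

\begin{lemma}\label{lem:had}
Let $|J|$ be even and let $U$ be a circuit of length $\ell$. Then $H_JUH_J$ is a circuit of length $\ell+6$. Six of its tables depend only on $J$. The others are the tables of $U$, composed with a permutation of the bits that depends only on $J$.
\end{lemma}
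\begin{proof}
Pair up the qubits outside $J$. Let $C$ apply a controlled-$Z$ gate to each pair, and let $\Sigma$ swap each pair. Multiplying $4\times4$ matrices gives $(\mathrm{CZ}\cdot H^{\otimes2})^3=\mathrm{SWAP}$. Since $H^3=H$, we get $(C\Had)^3=H_J\Sigma$. The involution $\Sigma$ commutes with $H_J$ and $\Had$. Hence
\[
H_JUH_J=(C\Had)^3\,(\Sigma U\Sigma)\,(C\Had)^3,
\]
and $\Sigma U\Sigma$ is $U$ with the bits of its tables permuted.
\end{proof}

A single gate $D_f=D_f\Had\,I\,\Had$ is a circuit of length $2$. A \emph{shift} with target $J$ is a map
\[
(u_J,u_{J^c})\mapsto(u_J+\phi(u_{J^c}),\,u_{J^c}),
\]
for an arbitrary function $\phi$. It is an involution, and its permutation matrix is $H_JD_gH_J$ with $g(u)=(-1)^{u_J\cdot\phi(u_{J^c})}$. For even $|J|$, it is therefore a circuit of length $8$.

For a power of two $K$, a \emph{$K$-block} is the set of all strings with given first $\nu-\log_2K$ bits. Let $\log_2K$ and $h$ be even. We cut these first bits into $R\le\lceil\nu/h\rceil$ registers $J_1,\dots,J_R$, each of even length at most $h$. A \emph{$(K,h)$-interleaver} is the permutation that applies shifts with targets $J_1,\dots,J_R$ in this order, using independent uniformly random functions $\phi_1,\dots,\phi_R$.

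\subsection{Encoding a Table}
Let $K=q^2$ with $q=2^\kappa$, and write the last $2\kappa$ bits of $u$ as $(a,b)\in\F_2^\kappa\times\F_2^\kappa$. The \emph{$K$-encoding} of a list $\mathcal T$ of tables makes the following independent uniform choices.
\begin{itemize}
\item Each $K$-block gets a \emph{key} $(M,s)$, where $M\in\F_2^{\kappa\times\kappa}$ and $s\in\F_2^\kappa$ has first bit $1$. All tables share this key.
\item Each table gets, in each block, two \emph{pads} $F,G:\F_2^\kappa\to\{\pm1\}$.
\end{itemize}
Every $f\in\mathcal T$ is then replaced by three tables, defined in each block by
\begin{equation}\label{eq:enc}
\begin{aligned}
f^{(1)}(a,b)&=f(a,b)\,F(b+Ma+s),\\
f^{(2)}(a,b)&=F(b+Ma),\\
f^{(3)}(a,b)&=(-1)^{s\cdot b}\,G(a+M^{T}b).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:dec}
Let $J$ be the last $2\kappa$ qubits and $B=H_JD_{f^{(3)}}H_J$. For all keys and pads,
\begin{equation}\label{eq:dec}
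D_f=D_{f^{(1)}}\,B\,D_{f^{(2)}}\,B .
\end{equation}
\end{lemma}
\begin{proof}
All the gates preserve the blocks, so we work in one block. The Fourier expansion of $G$ gives
\[
f^{(3)}(a,b)=\sum_y\widehat G(y)(-1)^{y\cdot a+(My+s)\cdot b}.
\]
Hence $B$ is a linear combination of the translations $(a,b)\mapsto(a+y,\,b+My+s)$. Each of them changes $b+Ma$ by exactly $s$. It follows that $BD_{f^{(2)}}=D_gB$, where $g(a,b)=F(b+Ma+s)$. Finally, $B^2=I$ and $f^{(1)}g=f$.
\end{proof}

\subsection{The Choice of the Biases}\label{sec:choice}
Let $\nu\ge2$ and $512(\log_2\nu)/\nu\le\epsilon<1$. Put $d_0=\epsilon\nu$ and $K_0=1$. As long as $d_{j-1}\le\nu$, define
\[
h_j=2\lfloor d_{j-1}/240\rfloor,\quad K_j=2^{40h_j},\quad d_j=d_{j-1}+8h_j .
\]
Let $r$ be the first index with $d_r>\nu$.

The condition on $\epsilon$ forces $\nu>512$, so $d_0>3840$. Consequently,
\begin{equation}\label{eq:h}
d_{j-1}/128\le h_j\le d_{j-1}/120 .
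\end{equation}
The sequences $h_j$ and $K_j$ are nondecreasing, and $K_j^3\le2^{d_{j-1}}\le N$. We also have $d_j\ge\frac{17}{16}d_{j-1}$ and $d_j\ge d_{j-1}+240$. Since $d_{r-1}\le\nu$ and $(17/16)^{23}>4$,
\begin{equation}\label{eq:r}
4^r\le4\epsilon^{-23},\qquad r\le\nu/240 .
\end{equation}

Draw independent $(K_j,h_j)$-interleavers $\pi_j$ for $1\le j\le r$. Let $\mathcal T_r$ consist of the single constant table $\sigma$. For $j=r,\dots,1$, take a fresh $K_j$-encoding of $\mathcal T_j$ and set
\begin{equation}\label{eq:T}
\mathcal T_{j-1}=\big(f^{(i)}\circ\pi_j\big)_{f\in\mathcal T_j,\ i=1,2,3}.
\end{equation}
The bias layers are obtained by undoing these steps with Eq.~\eqref{eq:dec}, as described next.

\section{Complexity Analysis}
The net acts on $\nu+1$ qubits. Besides the $O(nk)$ gates of $\mathcal U(\omega,x)$, one run uses $L$ controlled bias gates and $L\nu+2$ Hadamard gates. For even $L$, the Hadamard gates need no control because $\Had^L=I$. Each bias gate counts as one quantum query.

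A classical query reads one bias $\beta_{\ell,u}$. The classical algorithm knows $\omega$ and $x$, may use randomness and unlimited time, and may choose each query after seeing the earlier answers.

\begin{theorem}\label{thm:main}
Let $\nu\geq2$ be even, $N=2^\nu$ and $512(\log_2\nu)/\nu\le\epsilon<1$. Let $L\ge2^{14}\epsilon^{-24}$ be even. There are distributions $\mu_{+1}$ and $\mu_{-1}$ on the biases of $L$ layers such that:
\begin{enumerate}
\item[(a)] $W=\sigma I$ for every choice of biases drawn from $\mu_\sigma$;
\item[(b)] for every classical algorithm with at most $N^{1-\epsilon}$ queries, the acceptance probabilities under $\mu_{+1}$ and $\mu_{-1}$ differ by at most $N^{-\epsilon/512}\le1/\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
We show by induction that, for $f\in\mathcal T_j$, the gate $D_f$ is a circuit of even length $\ell_j$ with the following property:
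\begin{itemize}
\item[$(*)$] Each of its tables is either determined by the interleavers, or is a member of $\mathcal T_0$ composed with a fixed permutation of the bits.
\end{itemize}
This holds for $j=0$ with $\ell_0=2$.

Let $\Pi_j\ket{u}=\ket{\pi_j(u)}$. By Eq.~\eqref{eq:h}, $\pi_j$ consists of $R_j\le129/\epsilon$ shifts, so $\Pi_j$ and $\Pi_j^{-1}$ are circuits of length $8R_j$. For $f\in\mathcal T_j$, we have
\[
D_{f^{(i)}}=\Pi_j\,D_{f^{(i)}\circ\pi_j}\,\Pi_j^{-1}.
\]
Substituting this in Eq.~\eqref{eq:dec} and using Lemma~\ref{lem:had} twice preserves $(*)$ and gives
\[
\ell_j=4(\ell_{j-1}+16R_j)+12 .
\]
By Eq.~\eqref{eq:r}, $\ell_r\le4^r(6+22\cdot129/\epsilon)\le2^{14}\epsilon^{-24}$. For $j=r$, the circuit equals $\sigma I$. We pad it to length $L$ with pairs of trivial layers, and let $\mu_\sigma$ be the distribution of its biases.
\end{proof}

Part (b) is proved in Section~\ref{sec:sim}. To see what it means for the net, take any weights and input with $c\ne0$. By Eq.~\eqref{eq:out}, the more probable output determines $\sigma$. The quantum net finds this output with $O(c^{-2})$ runs. A classical algorithm that finds it with probability $2/3$ must read more than $k^{(1-\epsilon)n}$ biases. Two choices of $\epsilon$ give the following.

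\begin{corollary}\label{cor:main}
Consider estimating $\Tr(W)/N$ within $1/2$, with probability $2/3$, by adaptive classical queries. Let $\nu$ be even and sufficiently large.
\begin{enumerate}
\item For every fixed even $L$, this takes at least $N^{1-1.5L^{-1/24}}$ queries.
\item For some $L=O(\nu^{24})$, it takes at least $N/\nu^{512}$ queries.
\end{enumerate}
Both bounds hold under the promise $W=\pm I$, which one clean qubit decides without error using $L$ queries.
\end{corollary}
\begin{proof}
For the first claim, take $\epsilon=1.5L^{-1/24}$ and note that $1.5^{24}>2^{14}$. The claim is trivial if $\epsilon\ge1$. For the second, take $\epsilon=512(\log_2\nu)/\nu$.
\end{proof}

The second bound is maximal up to a polylogarithmic factor, since there are only $LN$ biases. For fixed $L$, the $O_L(N^{1-2/L})$ algorithm of Ref.~\cite{zs} shows that the exponent cannot reach $1$. Together with our bound, it shows that the gap between the exponent and $1$ is polynomially small in $L$.

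\section{Simulation of the Networks on Classical Computers}\label{sec:sim}
A \emph{$K$-query} to a list of tables returns the values of all these tables on one $K$-block. In particular, a $1$-query reads one point of all the tables. For a set $S\subseteq\F_2^\nu$, define its \emph{excess} by
\[
\ex_K(S)=|S|-\#\{K\text{-blocks that meet }S\}.
\]
The excess counts the points that are not the first in their block. It cannot decrease when a point is added to $S$.

We show first that only the excess helps in reading an encoded table, and then that an interleaver keeps the excess small.

\subsection{Reading an Encoded Table}
\begin{lemma}\label{lem:sim}
Let $K=q^2$, where $q\ge4$ is a power of four. Suppose that an algorithm $\mathcal A$ makes $1$-queries to the $K$-encoding of a list $\mathcal T$, and that the set of queried points always has $\ex_K\le E$. Then there is an algorithm $\mathcal B$, making $K$-queries to $\mathcal T$, such that for every fixed $\mathcal T$:
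\begin{enumerate}
\item its output has the same distribution as that of $\mathcal A$ on a random encoding of $\mathcal T$;
\item its expected number of queries is at most $5E/K^{1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Eq.~\eqref{eq:enc}, a point uses two entries of each pad $F$ and one entry of each pad $G$ in its block. The two entries of $F$ are different because $s\neq0$. We say that two distinct points of a block \emph{clash} if they use a common entry. If their difference is $(\delta_a,\delta_b)\ne0$, this means that
\[
\delta_b+M\delta_a\in\{0,s\}\quad\text{or}\quad\delta_a+M^T\delta_b=0 .
\]
The first event has probability $2/q$ if $\delta_a\ne0$. If $\delta_a=0$, it requires $s=\delta_b$, which has probability at most $2/q$. The second event has probability $1/q$ if $\delta_b\ne0$, and is impossible otherwise. So two given points clash with probability at most $3/q$ over the key.

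Assume that $\mathcal A$ never repeats a point, and put $t=\sqrt q/2$. The algorithm $\mathcal B$ draws all keys and runs $\mathcal A$. Every block is \emph{closed} at the start. A block is \emph{opened} when $\mathcal A$ asks for a point that clashes with an earlier one, or for a $(t+1)$st point of the block.

While a block stays closed, $\mathcal B$ answers with fresh uniform signs. When it is opened, $\mathcal B$ queries that block of $\mathcal T$. It sets the pad entries used by the earlier points so that they reproduce the earlier answers, and draws the remaining entries uniformly. From then on, including the current query, it answers in this block by Eq.~\eqref{eq:enc}.

Fix $\mathcal T$ and the keys. In a true encoding, each answer in a closed block is a fixed sign times a pad entry that has not been used before. Such answers are independent and uniform, and they determine the entries used. Thus $\mathcal B$ samples the pads with the correct distribution, which proves the first claim.

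For the second claim, fix $\mathcal T$ and the coins of $\mathcal A$. Consider the record of all points, answers and openings up to some time. Each point is a function of the earlier answers, and different blocks have independent pads. So the probability of a given record, as a function of the keys, is a product of one factor per block. For a closed block, this factor is a constant times the indicator that no two of its queried points clash.

Given the record, the key of a closed block is therefore uniform on this no-clash event. The event has prior probability at least $1-\binom t2\frac3q\ge\frac12$. Hence the next point in that block causes a clash with conditional probability at most $2t\cdot3/q=3/\sqrt q$. The first point of a block never causes a clash, and at most $E$ points are not first. So clashes open at most $3E/\sqrt q$ blocks in expectation. At most $E/t=2E/\sqrt q$ blocks receive $t+1$ points. Adding the two bounds gives $5E/\sqrt q=5E/K^{1/4}$.
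\end{proof}

\subsection{The Effect of an Interleaver}
\begin{lemma}\label{lem:mix}
Let $K'\le K$ be powers of two, and let $m\ge1$ be an integer with $mK^3\le N$. With probability at least $1-1/N$, a $(K,h)$-interleaver $\pi$ satisfies
\[
\ex_K(\pi(S))\le4\nu^22^hm
\]
for every union $S$ of at most $m$ $K'$-blocks.
\end{lemma}
\begin{proof}
A pair of distinct points \emph{collides} if $\pi$ sends both into the same $K$-block. While $\pi$ is applied, a point reads one entry of each of $\phi_1,\dots,\phi_R$. A set of disjoint pairs is \emph{separated} if no entry is read by points from two different pairs.

Fix $p$ disjoint pairs. We claim that
\begin{equation}\label{eq:sep}
\Pr[\text{they are separated and all collide}]\le(K/N)^p .
\end{equation}
Register $J_i$ changes only in round $i$, so a colliding pair must agree on $J_i$ after that round. Given $\phi_1,\dots,\phi_{i-1}$, the entries read in round $i$ are determined. If two different pairs share an entry, the event fails. If the two points of a pair read the same entry, they agree outside $J_i$. They then differ on $J_i$, both before and after their common shift, and the event fails again. Otherwise the $2p$ entries are distinct, and all pairs agree on $J_i$ with probability $2^{-p|J_i|}$. Multiplying over the rounds proves Eq.~\eqref{eq:sep}.

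Now put $p=2\nu m$. By monotonicity, it suffices to consider unions of exactly $m$ blocks. There are at most $N^m$ of them, and each contains at most $P=(mK)^2/2$ pairs. The probability that some union contains $p$ separated colliding pairs is at most
\[
N^m\Big(\frac{eP}{p}\cdot\frac KN\Big)^p\le N^m\Big(\frac e{4\nu}\Big)^p\le N^m2^{-p}\le\frac1N .
\]

It remains to find such pairs when the excess is large. A block with $y\ge1$ points of $\pi(S)$ contributes $y-1\le2\lfloor y/2\rfloor$ to the excess. So if $\ex_K(\pi(S))>4\nu^22^hm$, then $S$ contains more than $2\nu^22^hm$ disjoint colliding pairs. A pair reads at most $2R\le\nu$ entries. An entry of $\phi_i$ is read by exactly $2^{|J_i|}\le2^h$ points, since the earlier rounds form a permutation. Choose the pairs greedily, each time discarding those that share an entry with the chosen one. Each choice removes at most $\nu2^h$ pairs, including itself. We obtain at least $2\nu m=p$ separated colliding pairs.
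\end{proof}

\subsection{The Lower Bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $m_j=\lfloor2^{\nu-d_j}\rfloor$. Then $m_0=\lfloor N^{1-\epsilon}\rfloor$, $m_j\ge1$ for $j<r$, and $m_r=0$. Since $m_{j-1}K_j^3\le N$, Lemma~\ref{lem:mix} applies to $\pi_j$ with $K'=K_{j-1}$, $K=K_j$ and $m=m_{j-1}$. Except with probability $r/N$, all $r$ interleavers satisfy its conclusion. They are independent of $\sigma$, so we fix such interleavers and reveal them to the algorithm.

By property $(*)$, a bias can be found with at most one $1$-query to $\mathcal T_0$. The given algorithm thus becomes an algorithm $\mathcal A_0$ that makes at most $m_0$ $K_0$-queries to $\mathcal T_0$.

Suppose that $\mathcal A_{j-1}$ always makes at most $m_{j-1}$ $K_{j-1}$-queries to $\mathcal T_{j-1}$. By Eq.~\eqref{eq:T}, it reads the $K_j$-encoding of $\mathcal T_j$ on a set $\pi_j(S)$, where $S$ is a union of at most $m_{j-1}$ $K_{j-1}$-blocks. The excess of this set is at most $4\nu^22^{h_j}m_{j-1}$. We pass these points to Lemma~\ref{lem:sim} one at a time. It gives an exact simulation by $K_j$-queries to $\mathcal T_j$, whose expected number is at most
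\[
\frac{20\nu^22^{h_j}m_{j-1}}{2^{10h_j}}\le20\nu^22^{-h_j}\cdot2^{\nu-d_j}.
\]
Let $\mathcal A_j$ be this simulation, modified to stop and reject when it attempts query number $m_j+1$. Since $m_j+1>2^{\nu-d_j}$, Markov's inequality shows that it is stopped with probability at most $20\nu^22^{-h_j}$, for every fixed $\mathcal T_j$. For each $\sigma$, the acceptance probabilities of $\mathcal A_{j-1}$ and $\mathcal A_j$ therefore differ by at most this amount.

The last algorithm $\mathcal A_r$ makes no queries, so its output is independent of $\sigma$. Using Eq.~\eqref{eq:r}, the acceptance probabilities of the original algorithm differ by at most
\[
\frac rN+2\sum_{j=1}^r20\nu^22^{-h_j}\le41r\nu^22^{-h_1}\le\nu^32^{-h_1}.
\]
By Eq.~\eqref{eq:h}, $h_1\ge\epsilon\nu/128\ge4\log_2\nu$. Hence $\nu^32^{-h_1}\le2^{-h_1/4}\le N^{-\epsilon/512}$.
\end{proof}

\section{Discussion}

\subsection{Reducing the Number of Gates}
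A general bias gate has $N$ independent entries and needs many elementary gates. Under a cryptographic assumption, the hard instances can be made small.

Assume that for some $0<\gamma\le1$ there are pseudorandom functions $\{0,1\}^\lambda\to\{0,1\}$ with formulas of depth $O(\log\lambda)$, which no oracle circuit of size $2^{\lambda^\gamma}$ distinguishes from a random function with advantage $2^{-\lambda^\gamma}$. The functions of Ref.~\cite{nr} are a standard candidate.

\begin{proposition}
Fix $0<\epsilon<1$ and an even $L\ge2^{14}\epsilon^{-24}$. Under this assumption, the biases can be drawn so that $W=\sigma I$ and the net has $O(nk)+\nu^{O(1)}$ gates on $\nu+4$ qubits, only one of them pure. Every classical algorithm with running time $N^{O(1)}$ and at most $N^{1-\epsilon}$ queries distinguishes the two signs with advantage $o(1)$.
\end{proposition}
\begin{proof}
Let $\lambda=\lceil\nu^{2/\gamma}\rceil$. Take all bits of the shifts, keys and pads from one pseudorandom function, evaluated at distinct arguments. The identity $W=\sigma I$ holds for all choices of these bits. An algorithm of the stated kind gives an oracle circuit of size $2^{O(\nu)}$. So its advantage differs by $o(1)$ from that in Theorem~\ref{thm:main}(b).

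Since $r$ and the $R_j$ are bounded, a bias is computed by a constant number of stages of pseudorandom functions and matrix products over $\F_2$. Let $g$ be the bias bit multiplied by the control bit. It has a formula of depth $O(\log\nu)$.

By Ref.~\cite{bc}, such a formula yields polynomially many Toffoli and CNOT gates, with targets among three work bits, whose total effect is $y_1\mapsto y_1+gy_2$ for arbitrary initial values of the work bits. Conjugating by $H$ on $y_1$ gives the phase $(-1)^{gy_1y_2}$. The product of this phase over the four ways of flipping $y_1$ and $y_2$ is $(-1)^g$. This implements a controlled bias gate with three work qubits in any state.
\end{proof}

\subsection{Generalization to Several Outputs}
Lemmas~\ref{lem:dec}--\ref{lem:mix} do not depend on the number or the content of the tables in $\mathcal T_r$. We may therefore start from several constant tables $\sigma_1,\sigma_2,\dots$ and obtain circuits $W_i=\sigma_iI$, one for each output qubit in the multiple-output layout of Ref.~\cite{daskin}. The bound of Theorem~\ref{thm:main}(b) then holds for any two choices of all the signs.

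\subsection{Limits of the Result}
Our lower bounds concern algorithms that learn the biases by reading them. They do not apply to a simulator that is handed a short description of the biases, such as the seed of the pseudorandom function. They also concern the evaluation of the net, and make no claim about its accuracy after training.

The constants are large and have not been optimized, so the exponent exceeds $1/4$ only when $L$ is a large constant. The exact exponent $1-2/L$ conjectured in Ref.~\cite{ji} remains open for adaptive algorithms. Our recursion does not reach it because each step multiplies the length of the circuit by four but multiplies $d_j$ by only about $17/16$.

\section{Conclusion}
In this paper, we have added bias layers to the cosine net of Ref.~\cite{daskin} without adding qubits. While the original net is classically easy, a constant number of such layers forces every classical algorithm to read $k^{(1-\epsilon)n}$ of the biases. This raises the adaptive lower bound for cyclic Forrelation from $N^{1/4}$ to $N^{1-\epsilon}$, and shows that one clean qubit suffices for a nearly maximal query advantage with no error.

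\end{document}
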